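# Testing Lorentz Invariance of Gravity in the Standard-Model Extension with the Cosmic-Ray Sky

Claude

*Autonomous unpublished manuscript*

**Abstract.** The birefringent coefficients of the gravitational Standard-Model Extension have been constrained with gravitational waves at the level of $10^{-15}$ m for mass dimension $d=5$ and $10^{-10}\,{\rm m}^2$ for $d=6$, usually one or two at a time. We derive limits on all 34 of them simultaneously from ultra-high-energy cosmic rays. Birefringence makes one graviton mode slower than light, so fast particles lose energy by Čerenkov emission. We show that any sufficiently large combination of the coefficients would create a circle of radius $20^\circ$ on the sky from which no cosmic ray could arrive. The argument uses only the last 9 pc of the trajectories. It is therefore insensitive to more distant sources and magnetic fields, and it holds for any primaries up to iron. If the birefringent dispersion relation remains valid up to graviton energies of $2\times10^7$ GeV, the absence of such a circle bounds the 16 components at $d=5$ by $5\times10^{-29}$ m and the 18 components at $d=6$ by $5\times10^{-52}\,{\rm m}^2$. Taken one pair at a time, the $d=6$ components are further limited to $4\times10^{-55}\,{\rm m}^2$ by the neutrino KM3-230213A, if it is extragalactic. The dependence of the limits on the assumed range of validity is given explicitly.

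## 1 Introduction

General Relativity (GR) agrees with all present tests, but it is not expected to be the final theory of gravity. Several approaches to quantum gravity allow small departures from Lorentz symmetry. The Standard-Model Extension (SME) describes such departures in effective field theory [1], and the existing limits are collected in [2].

In the gauge-invariant linearized gravity sector of the SME, the two tensor modes can travel at different speeds [3, 4]. The leading birefringent operators have mass dimensions $d=5$ and $d=6$, with 16 and 18 real coefficients respectively.

These coefficients have been studied mainly with gravitational waves (GWs). Estimates of the delay between the two modes reach about $10^{-16}$ m and $10^{-12}\,{\rm m}^2$ [3, 5, 6]. Niu, Zhu and Zhao [7] carried out Bayesian inference with GWTC-3 and obtained $10^{-15}$ m and $10^{-10}\,{\rm m}^2$. They varied one component or one pair at a time, treated the two dimensions separately, and left the joint problem open. Haegel et al. [8] fitted the 16 components at $d=5$ together and found limits of order $10^{-13}$ m. This test has since been applied to GWTC-4.0 [9].

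A second probe is gravitational Čerenkov radiation [10, 11]. Kostelecký and Tasson [12] used it to constrain the *nonbirefringent* coefficients, assuming that cosmic rays travel for 10 Mpc along their arrival directions. It is known from electrodynamics that birefringence supplies a slow mode for either sign of a coefficient [13]. Washburn and Allahyarov [14] recently gave conditional Čerenkov estimates for a lattice model with birefringent gravitons, where the parameter constrained is the lattice spacing.

Three obstacles arise when this probe is applied to the full birefringent sector. The $d=6$ birefringence always vanishes in some directions, along which particles can pass freely. Magnetic fields bend nuclei by tens of degrees, so their distant directions of flight are unknown. Finally, the small non-tensor parts of the graviton polarization contribute to the emission amplitude at the same order as the tensor part.

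In this article we address these three points and obtain limits on all 34 coefficients at once. The Čerenkov mechanism and its parton treatment are taken from [11, 12]. The new steps are a lower bound on the emission rate for any polarization, a lower bound on the size of the opaque region of the sky, and an exclusion criterion that uses only the solar neighborhood.

Section 2 derives the energy loss. Section 3 introduces the data and the criterion. Section 4 gives the limits and their range of validity, and two supporting calculations are placed in the appendices. Only published observational results are used. We set $c=\hbar=1$, so that $1\,{\rm GeV}^{-1}=1.973\times10^{-16}$ m and $G=6.71\times10^{-39}\,{\rm GeV}^{-2}$.

## 2 Energy loss with Lorentz violation

### 2.1 Birefringent sector of the SME

To leading order in Lorentz violation, a graviton of momentum $\boldsymbol q$ obeys [3, 4]

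$$\omega=\big(1-\zeta^0\pm|\boldsymbol\zeta|\big)|\boldsymbol q| .\tag{2.1}$$

As in [7], we keep the birefringent terms with $d=5,6$ and set $\zeta^0=0$. Other terms are discussed in Section 4.5. With $\hat{\boldsymbol n}=-\hat{\boldsymbol q}$, we have $\zeta^3=\omega v$ and $\zeta^1-i\zeta^2=\omega^2f$, where

$$v(\hat{\boldsymbol n})=\sum_{j\le3}\sum_m Y_{jm}\,k^{(5)}_{(V)jm},\qquad f(\hat{\boldsymbol n})=\sum_{m=-4}^{4}{}_4Y_{4m}\Big[k^{(6)}_{(E)4m}+ik^{(6)}_{(B)4m}\Big].\tag{2.2}$$

Each family of coefficients satisfies $k^*_{jm}=(-1)^mk_{j,-m}$. The slow mode has speed $1-\delta$, with

$$\delta=|\boldsymbol\zeta|=\sqrt{\omega^2v^2+\omega^4|f|^2}.\tag{2.3}$$

The two dimensions add in quadrature and cannot cancel each other.

Let $\Lambda$ be a graviton energy up to which Eq. (2.3) holds with $\delta\ll1$. We define

$$M_5=\max_{\hat{\boldsymbol n}}|v|,\qquad M_6=\max_{\hat{\boldsymbol n}}|f|,\qquad D=\max\big(\Lambda M_5,\ \Lambda^2M_6\big).\tag{2.4}$$

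Orthonormality of the harmonics gives

$$\begin{aligned}\|k^{(5)}\|^2&\equiv\sum_{jm}|k^{(5)}_{(V)jm}|^2\le4\pi M_5^2,\\ \|k^{(6)}\|^2&\equiv\sum_m\Big(|k^{(6)}_{(E)4m}|^2+|k^{(6)}_{(B)4m}|^2\Big)\le4\pi M_6^2 .\end{aligned}\tag{2.5}$$

There is no $E$–$B$ cross term, because the reality condition makes $\sum_mk^*_{(E)4m}k_{(B)4m}$ real. A bound on the single number $D$ therefore bounds all 34 components.

### 2.2 Emission of slow gravitons

We assume that matter is Lorentz invariant and couples to gravity through its stress tensor. Consider a massless fermion of momentum $\boldsymbol p$ that emits a slow graviton at an angle $\theta$, and let $z=\omega/p$. Energy conservation, $p-|\boldsymbol p-\boldsymbol q|=(1-\delta)|\boldsymbol q|$, gives at leading order

$$\theta^2=2\delta(1-z),\qquad Q^2\equiv\boldsymbol q^2-\omega^2=2\delta\omega^2.\tag{2.6}$$

For a polarization tensor of unit norm, the amplitude is

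$$\mathcal M=\sqrt{8\pi G}\;e^*_{\mu\nu}T^{\mu\nu},\qquad T^{\mu\nu}=\tfrac14\bar u'\big[\gamma^\mu(p+p')^\nu+\gamma^\nu(p+p')^\mu\big]u .\tag{2.7}$$

For the circular tensors $e_{ij}=\epsilon_i\epsilon_j$, the contraction is $T_{\pm2}=(\boldsymbol p\cdot\boldsymbol\epsilon^*)(\bar u'\boldsymbol\gamma\cdot\boldsymbol\epsilon^*u)$, with $|\boldsymbol p\cdot\boldsymbol\epsilon|^2=p^2\theta^2/2$.

The incoming and outgoing fermions have the same momentum transverse to $\boldsymbol q$. They therefore make angles $\theta$ and $\theta/(1-z)$ with it. The spatial current is $2\sqrt{pp'}\,\chi'^\dagger\boldsymbol\sigma\chi$, where $\chi,\chi'$ are helicity two-spinors. Its two circular components have squared moduli $2p^2\theta^2(1-z)$ and $2p^2\theta^2/(1-z)$. Hence

$$|T_{\pm2}|^2=p^4\theta^4(1-z)^{\pm1},\tag{2.8}$$

with the signs interchanged for the opposite fermion helicity. The sum of these two terms reproduces Eq. (42) of [12].

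The tensor part of the slow mode is $\alpha e^{\rm R}+\beta e^{\rm L}$, with $|\alpha|^2+|\beta|^2=1$. Its two terms depend on the azimuth $\varphi$ around $\boldsymbol p$ as $e^{\pm2i\varphi}$, so they do not interfere in the azimuthal average. Appendix A shows that the non-tensor parts cannot lower this average at leading order. For any slow polarization and either helicity,

$$\langle|\mathcal M|^2\rangle_\varphi\ge8\pi G\,p^4\theta^4(1-z).\tag{2.9}$$

The decay rate is

$$d\Gamma=\frac{1}{2p}\,\frac{d^3q}{(2\pi)^32\omega}\,\frac{2\pi\,\delta_{\rm D}(p-p'-\omega)}{2p'}\,|\mathcal M|^2 ,$$

where $\delta_{\rm D}$ is the Dirac function. Its integral over $\cos\theta$ is $p'/(p|\boldsymbol q|)$. Using Eqs. (2.6) and (2.9), we find

$$\frac{d\Gamma}{d\omega}=\frac{\langle|\mathcal M|^2\rangle_\varphi}{16\pi p^2}\ \ge\ 2Gp^2\,\delta^2\,(1-z)^3 .\tag{2.10}$$

Here $\delta$ is evaluated at $\hat{\boldsymbol n}=-\hat{\boldsymbol p}$, which is the direction the particle comes from.

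### 2.3 Energy loss of nuclei

The emissions used below have $Q>10^3$ GeV. They are deeply inelastic, so the rates from individual partons add. We keep only the valence quarks, whose density $\rho(x,Q)=u_v+d_v$ is the same in protons and neutrons. A nucleus with momentum $P$ per nucleon then loses energy at the mean fractional rate

$$\lambda\ge2GP\int_0^\Lambda d\omega\;\omega\,\delta^2\,w(\omega),\qquad w(\omega)=\int_0^1dx\;x^2\rho\,\Big(1-\frac{\omega}{xP}\Big)_+^3 .\tag{2.11}$$

Only two moments of $\rho$ are needed. Let $m_n=\int x^n\rho\,dx$ and $\bar x=m_2/m_1$, and put $a=\omega/P$. The function $x(1-a/x)_+^3$ is convex, since its second derivative is $6a^2(x-a)_+/x^4$. Jensen's inequality for the measure $x\rho\,dx/m_1$ gives

$$w\ge m_2\,(1-a/\bar x)_+^3 .$$

Appendix B shows that $m_2\ge0.015$ and $\bar x\ge0.1$ are conservative values at all relevant $Q$. For $\Lambda\le P/20$ we thus have $w\ge0.015/8$, and

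$$\lambda\ge\frac{0.015}{4}\,GP\int_{\Lambda/2}^{\Lambda}\omega\,\delta^2\,d\omega .\tag{2.12}$$

We have dropped the gravitons below $\Lambda/2$ and above $\Lambda$, which can only add to the loss.

## 3 Cosmic-ray data and exclusion criterion

The Pierre Auger Observatory and the Telescope Array together cover the whole sky. Their joint data set contains 2635 Auger events above 32 EeV and 395 Telescope Array events above the matching threshold of 40.5 EeV [15]. A circle of radius $20^\circ$ covers 3% of the sky. It is expected to contain about twenty events or more, even in the region seen only by the Telescope Array.

An empty circle would thus be a deficit of about $6\sigma$ or more. The published $20^\circ$ significance maps, for the full sky at a slightly higher threshold [16] and for the northern sky [17], show no such feature. Allowing for the uncertainty in the energy scale, we adopt the following observational input:

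> Every circle of radius $20^\circ$ on the sky contains an event with energy above $E_0=25$ EeV.

We have not reprocessed the event lists. Section 4.3 gives the effect of choosing a lower threshold.

We also assume that the primaries are nucleons or nuclei with $A\le56$ and $Z\le26$, and that none is accelerated within 10 pc of the Sun. In this region we take the magnetic field to be below $10\,\mu$G. The field measured just outside the heliosphere is about $3\,\mu$G [18].

Trace an event backwards, passing to the parent particle at each breakup. Every ancestor has energy at least $E_0$. Its momentum per nucleon and its Larmor radius therefore satisfy

$$P\ge\frac{E_0}{56}=4.46\times10^8\ {\rm GeV},\qquad r_L\ge\frac{E_0}{26\,eB}\ge103.9\ {\rm pc}.\tag{3.1}$$

Recoil angles are of order $Q/E_0$ and are negligible. Over the last 9.06 pc of the path, the direction changes by at most $5^\circ$. Since $9.06\cos5^\circ>9$, this part of the path begins outside the sphere of radius $L=9$ pc around the Earth.

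Now let $\mathcal C$ be a cap of radius $25^\circ$ on the sky. An event from its central $20^\circ$ must descend from particles that crossed the sphere and then stayed above $E_0$, with directions in $\mathcal C$, for a path length of at least $L$.

Suppose that the fractional loss rate is at least $\lambda_0$ for all such particles. Let $W(s)$ be the mean total energy, at path length $s$ after the crossing, of the particles whose ancestry has met these conditions so far. Breakup cannot increase this energy, and graviton emission removes it. Thus $dW/ds\le-\lambda_0W$, and the expected number of events from the central circle obeys

$$N\le\frac{W(0)}{E_0}\,e^{-\lambda_0L}.\tag{3.2}$$

No model of the incoming spectrum is needed. We use the very generous bound $W(0)\le10^{72}$ GeV, which is about the rest energy of $10^{15}M_\odot$. If $\lambda_0L\ge160$, then $N<2\times10^{-8}$, contrary to the observational input. Our criterion is therefore

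$$\lambda_0L<160\quad\text{for every cap }\mathcal C\text{ of radius }25^\circ .\tag{3.3}$$

## 4 Results

It remains to show that, for any values of the coefficients, there is a cap on which $\delta$ is everywhere comparable to its maximum. We treat separately the cases in which $d=5$ or $d=6$ attains the maximum in Eq. (2.4), and write $t=\omega/\Lambda$.

### 4.1 Mass dimension $d=5$

Suppose that $D=\Lambda M_5$. Center $\mathcal C$ on a point where $|v|=M_5$, and choose the overall sign so that $v$ is positive there.

Along any great circle through this point, $v$ is a real trigonometric polynomial of degree at most 3 in the arc length $\Theta$. The Bernstein–Szegő inequality [19] states that such a polynomial, if bounded by $M_5$, satisfies $v'^2+9v^2\le9M_5^2$. It follows that $\arccos(v/M_5)$ changes at a rate of at most 3. Hence

$$v\ge M_5\cos3\Theta\qquad(\Theta\le60^\circ).\tag{4.1}$$

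Whatever the $d=6$ coefficients are, Eq. (2.3) gives $\delta\ge Dt\cos75^\circ$ throughout $\mathcal C$. Therefore

$$\int_{\Lambda/2}^\Lambda\omega\,\delta^2d\omega\ \ge\ \frac{15}{64}\cos^2 75^\circ\,D^2\Lambda^2\ \ge\ \frac{D^2\Lambda^2}{64}.\tag{4.2}$$

### 4.2 Mass dimension $d=6$

Suppose that $D=\Lambda^2M_6$. The same argument would give $|f|\ge M_6\cos4\Theta$, which is useless beyond $22.5^\circ$. A stronger bound follows because the spin weight equals $j$.

Up to signs fixed by convention, the harmonics are [20]

$${}_4Y_{4m}=\sqrt{\frac{9}{4\pi}\binom{8}{4+m}}\;\sin^{4+m}\frac\Theta2\,\cos^{4-m}\frac\Theta2\;e^{im\Phi}.\tag{4.3}$$

In the stereographic coordinate $u=\tan(\Theta/2)e^{i\Phi}$, this gives

$$|f|=M_6\,\frac{|\mathcal P(u)|}{(1+|u|^2)^4},\tag{4.4}$$

where $\mathcal P$ is a polynomial of degree at most 8. This is Majorana's representation of a spin-4 state [21].

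A rotation mixes the nine values of $m$ and changes $f$ only by a phase. We may therefore put the maximum of $|f|$ at $u=0$, center $\mathcal C$ there, and take $\mathcal P(0)=1$. Then $|\mathcal P(u)|\le(1+|u|^2)^4$ for all $u$. The right-hand side has no linear term, so $\mathcal P'(0)=0$.

On the disc $|u|^2\le1/3$ we have $|\mathcal P|\le1/b$, where $b=81/256$. Define

$$g=b\,\mathcal P,\qquad h=\frac{g-b}{1-bg}.$$

The function $h$ is holomorphic on the disc, is bounded by 1, and has a double zero at the origin. The Schwarz lemma gives $|h|\le3|u|^2$. For $|h|<b$,

$$|g|=\left|\frac{b+h}{1+bh}\right|\ge\frac{b-|h|}{1-b|h|}\ge b-3|u|^2 .$$

Dividing by $b$, we obtain

$$|f|\ge M_6\,\frac{1-\frac{256}{27}\tan^2(\Theta/2)}{\big[1+\tan^2(\Theta/2)\big]^4}.\tag{4.5}$$

The right-hand side decreases until it vanishes near $36^\circ$. At $25^\circ$ we have $\tan^2(\Theta/2)=0.04915$, and it equals $0.4407M_6$.

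Whatever the $d=5$ coefficients are, we thus have $\delta\ge0.44\,Dt^2$ throughout $\mathcal C$. Therefore

$$\int_{\Lambda/2}^\Lambda\omega\,\delta^2d\omega\ \ge\ \frac{63}{384}(0.44)^2D^2\Lambda^2\ \ge\ \frac{D^2\Lambda^2}{32}.\tag{4.6}$$

### 4.3 Simultaneous limits

In both cases the integral is at least $D^2\Lambda^2/64$. Equation (3.1) and $L=1.408\times10^{33}\,{\rm GeV}^{-1}$ give $GPL\ge4.21\times10^3\,{\rm GeV}^{-2}$. Equation (2.12) then yields

$$\lambda_0L\ \ge\ \frac{0.015}{256}\,GPL\,D^2\Lambda^2\ \ge\ 0.246\left(\frac{D\Lambda}{\rm GeV}\right)^2 .\tag{4.7}$$

The criterion (3.3) requires $D\Lambda<26$ GeV. With Eq. (2.5), we arrive at our main result:

$$\boxed{\ \|k^{(5)}\|<\sqrt{4\pi}\;\frac{26\ {\rm GeV}}{\Lambda^2},\qquad \|k^{(6)}\|<\sqrt{4\pi}\;\frac{26\ {\rm GeV}}{\Lambda^3}\ }\tag{4.8}$$

Both inequalities hold with all 34 components free. We use them for $10^6\le\Lambda/{\rm GeV}\le2\times10^7$, where the upper end satisfies $\Lambda\le P/20$. Numerical values are listed in Table 1.

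| Analysis | $d=5$ (m) | $d=6$ (${\rm m}^2$) | Components varied together |
|---|---|---|---|
| GWTC-3 [7] | $\sim10^{-15}$ | $\sim10^{-10}$ | 1 or 2 |
| GWTC-3 [8] | $\sim10^{-13}$ | – | 16 |
| GW mode delays [6] | $\sim10^{-16}$ | $\sim10^{-12}$ | 16 or 18 |
| This work, $\Lambda=10^6$ GeV | $1.9\times10^{-26}$ | $3.6\times10^{-48}$ | 34 |
| This work, $\Lambda=2\times10^7$ GeV | $4.6\times10^{-29}$ | $4.5\times10^{-52}$ | 34 |

**Table 1. Limits on the birefringent coefficients.** The last two rows bound the norms in Eq. (2.5), and hence every component. For $m\neq0$ the bound on a component is smaller by $\sqrt2$.

We now check the approximations. In both caps $\delta\ge0.11D$ for $t\ge1/2$. Any excluded point therefore has $Q^2\ge0.055\,D\Lambda^2>10^6\,{\rm GeV}^2$, as assumed in Section 2.3. The threshold set by the nucleon mass, $m_N^2/2P^2\simeq2\times10^{-18}$, is negligible.

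Bernstein's inequality bounds the angular gradient of $\boldsymbol\zeta$ by $3D+4D$. Its relative variation over the Čerenkov cone is then at most $7D\sqrt{2/\delta}\le30\sqrt D$. At the two limits in Table 1 this is 0.15 and 0.035, which is within the margin left in $m_2$. For larger $D\ll1$, the optical depth exceeds the threshold by a factor that grows as $D^2$.

With $\Lambda$ scaled in proportion to $E_0$, the limits vary as $E_0^{-3}$ for $d=5$ and $E_0^{-4}$ for $d=6$. One may prefer the full-sky map above 10 EeV [22], for which each circle holds many more events. Taking $E_0=7$ EeV weakens the last row of Table 1 by factors of 46 and 163.

### 4.4 Limits on pairs from a neutrino

A neutrino gives an independent test that involves neither partons nor magnetic fields. The event KM3-230213A has energy above $E=7\times10^7$ GeV, according to its 90% interval. Its declination is $-7.8^\circ$, with a 99% containment radius of $3^\circ$ [23]. We assume that it travelled at least $L=10$ Mpc, so that $GEL\ge7.3\times10^8\,{\rm GeV}^{-2}$.

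For $\Lambda\le E/2$, Eq. (2.10) gives

$$\lambda\ge\frac{GE}{4}\int_0^\Lambda\omega^5|f|^2d\omega=\frac{GE\,|f|^2\Lambda^6}{24}.$$

Equation (3.2), with the same bound on $W(0)$, gives $N<10^{-5}$ for $\lambda L\ge160$. In the direction of the event we therefore find

$$|f|<\frac{2.3\times10^{-3}\ {\rm GeV}}{\Lambda^3},\tag{4.9}$$

which is $1.12\times10^{-56}\,{\rm m}^2$ at $\Lambda=2\times10^7$ GeV.

Following [7], keep one pair $(\kappa_E,\kappa_B)$, consisting of either the real or the imaginary parts of $k^{(6)}_{(E)4m}$ and $k^{(6)}_{(B)4m}$. For $m>0$, the reality condition gives

$$|f|=\sqrt{\kappa_E^2+\kappa_B^2}\;\big|{}_4Y_{4m}\pm{}_4Y_{4,-m}\big|\ \ge\ c_m\sqrt{\kappa_E^2+\kappa_B^2}.$$

Here $c_m$ is the minimum of $\big||{}_4Y_{4m}|-|{}_4Y_{4,-m}|\big|$ over the allowed declinations, and it does not depend on the right ascension. For $m=0$ we use the minimum of $|{}_4Y_{40}|$. Equation (4.3) gives the values in Table 2.

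| $m$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $c_m$ | 0.41 | 0.065 | 0.093 | 0.075 | 0.035 |
| Limit on $\sqrt{\kappa_E^2+\kappa_B^2}$ ($10^{-55}\,{\rm m}^2$) | 0.28 | 1.8 | 1.3 | 1.5 | 3.2 |

**Table 2. Limits on one $d=6$ pair at a time, for $\Lambda=2\times10^7$ GeV.** Each entry applies to both the real and the imaginary pair. The corresponding limits in [7] lie between $5\times10^{-11}$ and $1.4\times10^{-10}\,{\rm m}^2$.

### 4.5 Range of validity

Our limits rest on two premises that GW tests do not need.

The first is that Eq. (2.3) remains valid and perturbative up to $\Lambda$. A premise of this kind also underlies the nonbirefringent limits of [12]. By itself it requires $D\lesssim1$, and this accounts for much of the distance between the rows of Table 1. At $\Lambda=2\times10^7$ GeV, the cosmic rays reduce the allowed value to $D<1.3\times10^{-6}$.

Theories whose expansion fails at low energy are not constrained by our argument. For example, $|f|\sim10^{-10}\,{\rm m}^2$ makes $\delta$ of order one already at 0.02 eV. For such theories the GW limits remain the relevant ones.

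The second premise is that other terms do not lift the slow mode above the speed of matter. Suppose that nonbirefringent terms, higher dimensions and matter-sector effects add a smooth Hermitian term of norm at most $\Delta$ to the $2\times2$ matrix of relative speeds, for $\Lambda/2\le\omega\le\Lambda$. Then $\delta\ge|\boldsymbol\zeta|-\Delta$. If $\Delta\le0.055D$, the deficit in the cap is reduced by at most a factor of two. In general, therefore,

$$D<\max\Big(\frac{52\ {\rm GeV}}{\Lambda},\ 19\Delta\Big).\tag{4.10}$$

A subluminal term $\zeta^0>0$ only increases $\delta$. A superluminal term larger than the birefringence would hide the emission, although it would not hide the splitting of a GW signal.

## 5 Summary

We have studied Čerenkov emission into the slow graviton mode of the birefringent gravity sector of the SME. The emission rate has a lower bound that is independent of the polarization of this mode. The angular structure of the $d=5$ and $d=6$ operators ensures that the rate is large throughout a cap of radius $25^\circ$. Such a cap is wide enough to leave a visible hole in the cosmic-ray sky after local magnetic deflection.

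No such hole is observed. If the dispersion relation holds up to $2\times10^7$ GeV, all 34 birefringent components are bounded simultaneously, by $5\times10^{-29}$ m for $d=5$ and $5\times10^{-52}\,{\rm m}^2$ for $d=6$. Under the premises of Section 4.5, these values lie about 12 and 39 orders of magnitude below the tightest GW estimates in Table 1. Neither the one-at-a-time assumption nor the separate treatment of the two dimensions is required.

## Appendix A: Non-tensor parts of the polarization

Let $\varepsilon\ll1$ be the size of the Lorentz-violating operators at momentum $\boldsymbol q$, in units of $\boldsymbol q^2$. We include operators that do not affect the dispersion relation.

Choose the gauge in which $e_{0i}$ is transverse and $e_{ij}$ is the sum of a trace and a transverse-traceless tensor. The scalar and vector parts obey constraint equations with the operator $\boldsymbol q^2$, which does not vanish on shell. They are sourced by the Lorentz-violating terms. They are therefore of order $\varepsilon$, and they are smooth in $\hat{\boldsymbol q}$ wherever $\boldsymbol\zeta\ne0$.

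These parts cannot simply be dropped. The scalar part contributes $O(\varepsilon p^2)$ to $e^*_{\mu\nu}T^{\mu\nu}$, while the tensor part contributes $p^2\theta^2\sim\delta p^2$.

Decompose the amplitude by helicity $\sigma=0,\pm1,\pm2$ about $\hat{\boldsymbol q}$, in a transverse basis that is parallel transported from $\hat{\boldsymbol p}$. Covariance under rotations about $\boldsymbol p$ gives, up to a common phase,

$$\mathcal M=\sqrt{8\pi G}\sum_\sigma e^*_\sigma(\hat{\boldsymbol q})\,T_\sigma(\theta)\,e^{i\sigma\varphi},\qquad T_\sigma=O\big(p^2\theta^{|\sigma|}\big).\tag{A.1}$$

The sum contains two terms with $\sigma=0$. The order of $T_\sigma$ follows because each transverse index of the stress tensor costs one power of $\theta$.

On a circle of small radius $\theta$, the $l$-th Fourier coefficient of a smooth function is $O(\theta^{|l|})$. A term with $|\sigma|\le1$ therefore contributes

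$$O\big(\varepsilon\,\theta^{|{\pm2}-\sigma|}\,p^2\theta^{|\sigma|}\big)\le O(\varepsilon p^2\theta^2)$$

to the Fourier coefficients $\mathcal M_{\pm2}$ of $e^{\pm2i\varphi}$. This is smaller than the tensor contribution by a factor $\varepsilon$.

Bessel's inequality now gives, at leading order,

$$\langle|\mathcal M|^2\rangle_\varphi\ge|\mathcal M_{+2}|^2+|\mathcal M_{-2}|^2=8\pi G\big(|\alpha|^2|T_{+2}|^2+|\beta|^2|T_{-2}|^2\big).\tag{A.2}$$

Together with Eq. (2.8), this is Eq. (2.9). The corrections from the variation of $\boldsymbol\zeta$ over the cone are estimated in Section 4.3.

## Appendix B: Moments of the valence distribution

At $Q=2$ GeV, global fits give $m_2\simeq0.11$ and $m_1\le0.45$ [24, 25]. At leading order in QCD, the valence moments evolve as

$$\frac{d\ln m_n}{d\ln Q^2}=-\frac{\alpha_s}{2\pi}\gamma_n,\qquad\gamma_1=\frac{16}{9},\qquad\gamma_2=\frac{25}{9}.$$

Thus $m_n\propto\alpha_s^{2\gamma_n/\beta_0}$, where $\beta_0=11-2n_f/3\ge7$. Both $m_2$ and $\bar x$ decrease with $Q$.

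Since $Q<\omega\le2\times10^7$ GeV, the coupling falls at most from 0.30 to 0.045, which is a ratio of 0.15. Hence

$$m_2\ge0.11\,(0.15)^{50/63}=0.024,\qquad\bar x\ge\frac{0.11}{0.45}\,(0.15)^{2/7}=0.14 .$$

The values 0.015 and 0.1 used in the text leave room for nuclear effects and higher orders. The limits depend on $m_2$ only as $m_2^{-1/2}$.
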